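# An Exact Law for Percolation and Jamming of Long Needles in Three and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Random sequential deposition of needles of length $a$ is studied on the lattices $\mathbb Z^d$, $d\ge3$. As $a\to\infty$, the percolation threshold is proved to satisfy $a\,p_c^{perc}\to\kappa_d$, while $p_c^{jam}\to\theta_d>0$. The ratio $p_c^{perc}/p_c^{jam}$, once thought to be constant on the square lattice, is therefore asymptotic to $\kappa_d/(\theta_d a)$ in every higher dimension. Both constants are expressed exactly through one planar process, the deposition of segments of zero width. One has $0.6\le\kappa_3\le1.03$, and $2d\kappa_d\to1$ for large $d$. In particular, long needles percolate strictly before they jam.

---

A small amount of fibrous filler can make an insulator conduct, because long objects connect at low density. The occupied fraction at which an infinite cluster first appears is the percolation threshold $p_c^{perc}$ [1]. It is rarely known exactly, least of all when the objects exclude one another.

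The simplest irreversible way to pack such objects is Random Sequential Adsorption (RSA) [2]. Objects arrive at random and are kept if they overlap nothing. The filling stops at a second threshold, $p_c^{jam}$. For needles on the square lattice, Vandewalle, Galam and Kramer [3] measured $p_c^{perc}/p_c^{jam}\approx0.62$ independently of the length $a$, and proposed a common empirical law for the two thresholds.

In this paper, we derive the exact large-$a$ law of this ratio on every hypercubic lattice of dimension $d\ge3$. The planar deposition process supplies the constants, although the planar ratio itself is not determined here.

Earlier work on the ratio is mostly numerical. For $d=2$ it was found to increase beyond $a\approx15$ [4], and it has been followed up to $a=2^{17}$ [5]. Jammed planar configurations are proved always to percolate [6]. The cubic lattice was simulated in [7–9], and the data of [8] suggest that the ratio tends to zero. For $d\ge3$, Koza and Kondrat [10] proved that jammed dimers percolate and left longer needles open. An order of magnitude $1/a$ is predicted by the excluded volume argument [11], and its analogue is proved for overlapping Poisson sticks [12]. We know of no proof of this order for RSA, and of no determination of the constant.

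Several ideas below are borrowed. Operator norms as percolation criteria come from inhomogeneous random graphs [13], and the passage from a branching walk to an infinite cluster follows Penrose [14]. The link between long needles and one-dimensional parking was discussed by Bonnier et al. [15].

We first fix the model. A *placement* has a direction $i$ and a base $x\in\mathbb Z^d$, and covers $x+\{0,\dots,a-1\}e_i$. Each placement receives *attempts* at the times of a Poisson process of rate $a^{-2}$. An attempt is accepted unless it overlaps an earlier accepted one. From a given attempt made before time $t$, the mean number of $n$-step chains of overlapping attempts with decreasing times is at most $(Ct)^n/n!$. The rule thus defines the process on the infinite lattice [16].

Needles touch when they contain neighbouring sites. Let $p_a(t)$ be the occupied fraction, and $t_c$ the infimum of the times at which there is almost surely an infinite cluster. Then $p_c^{perc}=p_a(t_c)$ and $p_c^{jam}=p_a(\infty)$. Distances are in the maximum norm, and constants $c,C>0$ do not depend on $a$. Means of sums over Poisson points are computed with the Mecke formula [17].

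In the *planar process*, horizontal and vertical unit segments arrive in $\mathbb R^2$, each kind at unit rate per unit area. A segment is accepted unless it crosses an earlier accepted one. The positions of the segments crossing a given one fill a unit square. Let $g(s)$ be the probability that a fixed segment is crossed by no accepted segment at time $s$. The density of accepted segments of one orientation is $\rho(s)$, where

$$\rho(s)=\int_0^s g(r)\,dr,\qquad g(s)\ge e^{-s},\qquad \rho(s)\ge1-e^{-s}.\tag{1}$$

A *stack* is a family of independent planar processes indexed by *levels* in $\mathbb Z^{d-2}$. Each level has $m=2(d-2)$ nearest neighbours. Two segments *rest* on each other if their levels are neighbours and their projections cross. Accepted segments are *joined* if a chain of accepted segments, each resting on the next, links them.

Add to the stack a horizontal attempt at the origin at time $r$, and a second attempt at a place $\xi$ at time $r'$. For $r,r'\le s$, put

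$$k_s(r,r')=\int P(\text{both are accepted, and joined at time }s)\,d\xi ,$$

where $d\xi$ runs over levels, positions and orientations. Let $K_s$ be the operator on $L^2[0,s]$ with kernel $k_s(r,r')/\sqrt{g(r)g(r')}$, and set

$$\lambda(s)=(d-2)\|K_s\|,\qquad 0<s\le s_0=\frac{0.4}{d-2}.\tag{2}$$

For jamming, let $\mathcal A$ be the set of $x$ such that the open segment $(x,x+1)\times\{0\}$ is never crossed by an accepted segment of the planar process. Intersect $d-1$ independent copies of $\mathcal A$ and define

$$\theta_d=d\;E\sum_I M(1+|I|).\tag{3}$$

The sum runs over the components $I$ of the intersection whose left end lies in $[0,1)$. Here $M(\ell)$ is the mean number of unit cars in Rényi's parking of an interval of length $\ell$ [18].

Our result is the following. *For each $d\ge3$ there is a unique $s_*\in(0,s_0)$ with $\lambda<1$ below $s_*$ and $\lambda>1$ above it. As $a\to\infty$,*

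$$a\,p_c^{perc}\to\kappa_d=d\,\rho(s_*),\qquad p_c^{jam}\to\theta_d>0,\qquad a\,\frac{p_c^{perc}}{p_c^{jam}}\to\frac{\kappa_d}{\theta_d}.\tag{4}$$

*Moreover,*

$$\frac{d}{2(d-1)(d-2)+1}\le\kappa_d\le\frac{d}{2(d-2)^2},\qquad \kappa_3\le1.03 .\tag{5}$$

Table I lists these bounds. We first prove the statements about $\lambda$. We then compare the lattice with a random tree, locate $t_c$ from below and from above, and finally treat jamming.

The kernel $k_s$ is symmetric, by translation invariance and exchange of the two axes. It is nondecreasing in $s$. Direct contacts give a lower bound, and counting all chains of resting attempts gives an upper bound:

$$m\,g(r)g(r')\le k_s(r,r')\le\sum_{n\ge1}m^ns^{n-1}=\frac{m}{1-ms}.\tag{6}$$

Hence $K_s$ is compact, and its norm is an eigenvalue with a bounded nonnegative eigenfunction. Extend this function by zero to $[0,s']$, where $s'>s$. Its Rayleigh quotient does not decrease, and by the lower bound in (6) it is not an eigenfunction of $K_{s'}$. So $\lambda$ is strictly increasing.

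By (1) and (6), $\|K_s\|\le m(e^s-1)/(1-ms)$. Thus $\lambda(s)<1$ whenever $e^s-1<1/((d-1)m)$. Together with (1), this gives the lower bound in (5).

In the other direction, the test function $\sqrt g$ gives

$$\|K_s\|\ge\frac1\rho\iint k_s(r,r')\,dr\,dr'\ge m\rho.\tag{7}$$

The middle term is the mean number of other segments joined to a typical accepted segment. Equation (7) gives $\lambda\ge2(d-2)^2\rho$, and hence the general upper bound in (5). For $d\ge4$ we have $\rho(s_0)\ge0.9s_0$, so that $\lambda(s_0)\ge1.44$.

The case $d=3$ needs a finer count. Take a set of positions of area $A$ for one orientation, in each of $n$ planes. The mean number of pairs of accepted segments there is at most that of pairs of attempts. Bonferroni's inequality gives

$$P(\text{some segment is accepted there})\ge n\rho A-(nsA)^2/2.\tag{8}$$

In particular $g(s)\le e^{-s}+s^2/2$. At $s=0.4$ this yields $g\le0.7504$ and $0.3296\le\rho\le0.3404$.

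Starting from a typical segment, choose one accepted resting segment at each successive level, as long as there is one. Levels $n$ and $-n$ then each contribute at least $\rho(1-g)^{n-1}$ to the middle term of (7). The total is $2\rho/g>0.878$.

At level zero, pairs of parallel accepted segments have density at least $(1-e^{-s})^2$, since it suffices that no earlier attempt crosses either. If their offset is $z$, the segments resting on both occupy an area $A(z)=(1-|z_1|)_+(1-|z_2|)_+$ in each of two planes. As $\int A=1$ and $\int A^2=4/9$, Eq. (8) gives a further contribution of at least

$$\frac{(1-e^{-s})^2}{\rho}\Big(2\rho-\frac{8s^2}{9}\Big)>0.170 .$$

So $\lambda(s_0)>1$ for $d=3$ as well. These lower bounds are continuous in $s$, which shows that $s_*<s_0$. Finally $\kappa_3\le3\rho(0.4)<1.03$, and (5) is proved.

Lattice time $t$ and planar time $s$ will be related by

$$t(s)=\int_0^s g(r)^{-(d-2)}\,dr .\tag{9}$$

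Write $s(t)$ for the inverse function, which tends to infinity with $t$, and put $t_*=t(s_*)$. Until we come to jamming, we fix $t\le t(s_0)$ and ignore later attempts. By (1), $mt\le2(e^{0.4}-1)<1$.

Let us now look at the lattice geometry. Take placements of directions $i\ne j$ with bases $x,y$, and call $\{i,j\}$ their *type*. The remaining $d-2$ coordinates form their levels. Suppose that $0\le y_i-x_i<a$ and $0\le x_j-y_j<a$. The placements *cross* if their levels are equal, and *rest* on each other if their levels are neighbours.

Any other overlapping or touching pair is called *exceptional*. Such a pair is either parallel, or coplanar with a tip contact. A placement has $O(a)$ exceptional partners. The bases of an exceptional pair agree modulo $a$, to within 1, in all coordinates but at most one.

An attempt $u$ of direction $i$ is the *root* of a *packet* of each type $\{i,j\}$, made of attempts of these two directions. The *core* of the packet consists of the attempts linked to $u$ by chains of resting pairs, whether accepted or not. The packet consists of the core and of everything obtained from it by chains of crossings with decreasing times. The same definition applies in a stack.

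A core is dominated by a subcritical branching process with Poisson offspring of mean $mt$. The decreasing chains from each of its members are dominated by a Yule process run for time $t$. All moments of the packet size are therefore bounded, uniformly in $a$ and in the root.

Packets are assembled into a random *tree*. A vertex has an arrival time and a *state* $(i,j)$, meaning that it has direction $i$ and was found in a packet of type $\{i,j\}$. For each of the $d-2$ indices $l\notin\{i,j\}$, it is the root of a packet of type $\{i,l\}$, cut from an independent stack run to time $t$. The other members of these packets are its children. The construction starts from one vertex and is repeated indefinitely.

Crossing and resting occur only within packets, and acceptance follows the usual rule. Each vertex has a centre in $\mathbb R^d$, obtained by adding the displacements in the planes of the successive packets. If $Z_n$ counts the vertices of depth $n$, then $EZ_n\le\Delta^n$ and $EZ_n^2\le C^n$ for some constants $\Delta,C$.

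Induction on arrival times gives a *cutting rule*. If a vertex is accepted, each part of the tree meeting at that vertex has the same accepted vertices as it would have alone. Conversely, a vertex accepted in each part alone is accepted in the whole tree.

Call a vertex *admissible* if it is accepted in its own subtree. Let $q(\tau)$ be the probability of this for arrival time $\tau$. A vertex cannot affect earlier ones, so an inadmissible vertex is rejected, and an admissible one can be blocked only in its parent packet.

Within a packet, the subtrees are independent. The admissible attempts thus form a Poisson process of intensity $q(\tau)\,d\tau$, which is a stack with the clock $\int_0^\tau q$. The root must be unblocked in $d-2$ independent packets, so that

$$q(\tau)=g\Big(\int_0^\tau q\Big)^{d-2}.$$

The clock is therefore the function $s(\tau)$ of (9).

Say that a vertex is *reached* if it is joined to the root once its own descendants are deleted. By the cutting rule, a joined vertex is reached. Let $U_n(\tau_0)$ be the mean number of reached vertices of depth $n$, for a root of time $\tau_0$.

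Cut the tree along a line of descent. Each of its first $n$ vertices has $d-2$ choices for the packet containing the next one, and must be unblocked in its $d-3$ other packets. With $r_h=s(\tau_h)$, we get

$$U_n(\tau_0)=(d-2)^n\int_{[0,t]^n}\prod_{h=1}^n g(r_{h-1})^{d-3}\,k_{s(t)}(r_{h-1},r_h)\,d\tau_h .$$

At each inner vertex, $g^{d-3}d\tau=dr/g$. Up to bounded factors at the two ends, $U_n$ is thus $(d-2)^nK_{s(t)}^n1$. The kernel and the leading eigenfunction are bounded. Writing $\lambda=\lambda(s(t))$, we obtain

$$\sup_\tau U_n(\tau)\le C\lambda^n,\qquad \int_0^tU_n(\tau)\,d\tau\ge c\lambda^n .\tag{10}$$

To compare the lattice with the tree, we explore it from a finite set of known attempts, the *seeds*. We assume that only placements overlapping or touching a seed have been inspected so far. A *query* of a given type takes a known attempt and discloses, one at a time, either the attempts resting on it or the earlier attempts crossing it.

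For each type, the packets of all the seeds are merged and counted as one. Every other attempt belongs to the packet in which it is found, and is the root of $d-2$ further packets. We also inspect the exceptional partners of every known attempt.

Put $w=a^{1/10}$. A placement is *generic* for a query of type $\{i,j\}$ if its $i$th and $j$th coordinates both differ, modulo $a$, by more than $w$ from those of every known attempt within distance $wa$. An *accident* is the discovery of a new attempt that is exceptional or not generic. It stops the exploration. In all our uses, a packet has at most $a^{1/20}$ known members, and at most $a^{1/4}$ attempts are known within distance $2wa$ of a query.

**(A)** *Each query or inspection causes an accident with conditional probability $O(a^{-0.65})$. Up to an error of this order per query, the packets not rooted at seeds can be coupled with independent packets of the tree. This also holds for the packets of a single seed when nothing has been inspected before. Until an accident, two known attempts that overlap or touch are both seeds or lie in a common packet.*

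Indeed, a query covers $O(a^{1/4}wa)$ non-generic placements, and an inspection covers $O(a)$ placements. Each has intensity at most $ta^{-2}$. This gives the first assertion.

Next take two packets of type $\{i,l\}$ which come within distance $3a$ of each other. Their roots are within distance $wa$. The root found later was found by a query of another type, which contains an index $j\notin\{i,l\}$. The $j$th coordinates of the roots therefore differ by more than $w$. This coordinate is part of the level, and changes by at most 1 per step inside a packet. So the levels of the two packets stay more than 2 apart.

It follows that the two packets query disjoint regions, and that no member of one crosses or rests on a member of the other. Every known attempt of direction $i$ or $l$ lies in a packet of this type, opened or not. Also, a generic attempt is not exceptional to any attempt known before it. The last assertion of (A) follows.

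Finally, a placement already covered by an inspection, or by a query of another type, is not generic for the present query. So on the generic placements, apart from what the same packet has already seen, the attempts form a fresh Poisson process.

In a stack, rounding positions to multiples of $1/a$ produces this same Poisson process. For generic placements, rounding changes neither crossing nor resting. The two queries can thus be made identical unless one of them finds a non-generic point. This proves (A).

As a first consequence, an attempt at time $\tau$ is accepted with probability tending to $g(s(\tau))^{d-1}$, one factor for each of its packets. The fraction $p_a(t)$ is $d/a$ times the time integral of the acceptance probability. By (9),

$$a\,p_a(t)\to d\int_0^tg(s(\tau))^{d-1}d\tau=d\,\rho(s(t)).\tag{11}$$

We now bound $t_c$ from below. A single use of (A) is not enough, because a box of side $a$ holds about $a^{d-2}$ needles and rare accidents could matter. We shall restart the exploration after each accident.

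**(B)** *If $t<t_*$, there is no infinite cluster at time $t$ for large $a$.*

Here $\lambda<1$. Choose $\delta>0$ with $\lambda\Delta^\delta<1$, and put $\ell=\lceil\delta n\rceil$. The *territory* of a vertex is its subtree down to depth $n+\ell$. Let $F$ be the event that a decreasing chain of crossings leads from depth at most $n$ to depth $n+\ell$. After its last visit to depth $n$, such a chain takes at least $\ell$ steps. Hence

$$P(F)\le\Delta^n((d-1)t)^\ell/\ell!.$$

Outside $F$, the territory determines acceptance down to depth $n$. On $F$, call all vertices of depth $n+\ell$ *heirs*. Outside $F$, the heirs are those whose ancestor of depth $n$ is joined to the root.

Given its arrival time and state, the subtree of a vertex is independent of the event that it is reached. By (10), the mean number of heirs is at most

$$C\lambda^n\Delta^\ell+\big(EZ_{n+\ell}^2\,P(F)\big)^{1/2}.$$

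This tends to zero, uniformly in the time of the root. Fix $n$ so that it is at most $1/2$.

Put $\epsilon=1/(80d)$, and start from one attempt added to the lattice. We perform rounds $h=0,\dots,4d-1$. In round $h$, all attempts known so far are the seeds, and there are at most $a^{h\epsilon}$ of them. We open the seed packets. We then open the territories of their new members, then the territories of the resulting heirs, and so on.

The round *fails*, and the next begins, if an accident occurs or the number of known attempts reaches $\lfloor a^{(h+1)\epsilon}\rfloor$. Otherwise it ends with no heir left, and we stop.

In the latter case, every cluster containing a seed is entirely known. Suppose instead that a self-avoiding path of touching needles leads from a seed to an unknown attempt. By (A), after its last seed it descends through the cores of successive packets. It can leave the known set only at a vertex whose packets are unopened, that is, at a non-heir of depth $n+\ell$ in some territory.

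The event $F$ does not hold in that territory. The path passes through its accepted root and through the ancestor of depth $n$. By the cutting rule, that ancestor is joined to the root in the territory alone. The vertex is then an heir, a contradiction.

Each round fails with conditional probability at most $a^{-1/2}$. There are $O(a^{1/20})$ queries, so accidents and coupling errors contribute $O(a^{-0.6})$. By the moment bounds, the seed packets have at most $a^{(h+1/3)\epsilon}$ members, except with probability smaller than any power of $1/a$.

If $J=\lceil a^{(h+2/3)\epsilon}\rceil$ territories do not suffice, the first $J$ produce at least $3J/4$ heirs. Their conditional means add up to at most $J/2$. By Burkholder's inequality [19], a sum of $J$ martingale differences with bounded moments of order $b\ge2$ has a $b$th moment $O(J^{b/2})$. This event too is thus less likely than any power of $1/a$. The same inequality bounds the total size of $J$ territories by $CJ$, which is below the allowed number.

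The added attempt therefore lies in a cluster of more than $a^{1/20}$ needles with probability at most

$$(a^{-1/2})^{4d}=a^{-2d}.\tag{12}$$

Divide the lattice into boxes of side $L=\lceil a^{11/10}\rceil$. Call a box bad if an occupied path starting in it travels a distance $L$, or if a decreasing chain of overlaps starting within distance $2L$ of it travels a distance $L$. The union of these events depends only on attempts within distance $5L$ of the box.

The first event has probability $O(L^da^{-2d})$ by (12). The second has vanishing probability by the factorial bound on chains. Now a site field with a fixed range of dependence and density close enough to 1 dominates an independent field of any prescribed density below 1 [20]. Applied to the good boxes, this shows that the bad ones do not percolate. An infinite cluster would make them percolate, so (B) is proved.

**(C)** *If $t_*<t\le t(s_0)$, there is almost surely an infinite cluster at time $t$ for large $a$.*

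Here $\lambda>1$. Call a vertex of the tree *lone* if it is the only child of its parent and rests on it. A lone vertex crosses nothing in its parent packet. Acceptance inside its subtree and acceptance outside are thus unrelated. Consequently, a vertex reached within the subtree of a reached lone vertex is itself reached. Also, a lone child of a reached vertex is reached.

A child is lone as soon as regions of bounded total intensity are empty. So lone children occur with density at least $c$ at every time in $[0,t]$, in every allowed direction, and at every displacement in $(-\frac12,\frac12)^2$.

Define a *stage* as one lone step, then $n$ generations, then another lone step. By (10), a stage produces on average at least $c\lambda^n$ reached lone vertices, whatever the time of its root.

Reached vertices descend through cores. For small $\beta>0$, the mean of $\sum e^{\beta|z|}$ over the displacements $z$ in a core is at most $\sum_k(mte^{\beta/2})^k<\infty$. For a large constant $C$, the mean number of vertices displaced by more than $Cn$ is therefore bounded. Hence some final state and some unit cube, centred at $z$ say, receive a mean number at least $c\lambda^n/n^d$. The first lone step lets us choose them independently of the time of the root, if the cube is enlarged by a bounded amount.

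Let $\pi$ be a permutation of the coordinates taking the initial state to this final state. By symmetry, a stage started from the $k$th image of the initial state can equally achieve either displacement $\pm\pi^kz+O(1)$. Perform $d!$ stages with the plus sign, and then $d!$ with the minus sign. Since $\pi^{d!}$ is the identity, the total displacement is bounded independently of $n$. The mean number of vertices obtained tends to infinity with $n$.

Lone steps can visit every direction. A fixed number of them thus corrects any bounded displacement, at the cost of a constant factor. We conclude that there is a depth $n'$ with the following property. For every root centred in $\Lambda=[-\frac12,\frac12]^d$, the mean number of reached lone vertices of depth $n'$ within $1/4$ of $e_1$ is at least 3, and likewise for $e_2$. Call these vertices *successors*.

Successors can be identified without opening their own packets. One opens the packets of all vertices of depth below $n'$, and then follows decreasing crossing chains from the vertices of depth $n'$ that are not lone. The number of attempts disclosed has bounded mean. We give up, with no successors, if it exceeds a constant $B$. Since $EZ_{n'}^2$ is bounded, both means remain at least 2 for large $B$.

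By Chebyshev's inequality, $N$ independent roots then yield at least $N$ successors near each of $e_1$ and $e_2$, except with probability at most $2B^2/N$.

Return to the lattice, and attach the cube $a(x+\Lambda)$ to each site $x\in\mathbb Ne_1+\mathbb Ne_2$. Fix $R$, depending on $B$, so that explorations from sites more than $R$ apart stay more than $3a$ apart.

At the origin, prescribe $N$ attempts of direction 1 with mutually generic positions. Require that they have no exceptional partner and no crossing attempt of type $\{1,2\}$. This event has positive probability, and we treat these attempts as lone vertices.

Visit the sites in order of $x_1+x_2$. Process a site if a predecessor has handed it $N$ successors and no site within distance $R$ has failed so far. Processing means exploring from these $N$ attempts. The site fails if there is an accident, or if it cannot hand $N$ successors to each of $x+e_1$ and $x+e_2$.

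No earlier accident lies within reach of a processed site, and only $O(w^2NB)$ attempts are known within distance $2wa$. So (A) applies. The conditional probability of failure is at most $\eta=2B^2/N+o(1)$.

The failed sites can thus be coupled inside an independent set of marks of density $\eta$. Take $N$ large, and then $a$ large. By [20], with positive probability an infinite oriented path from the origin has no mark within distance $R$. By induction, all its sites are processed and succeed.

A successor which has a successor of its own is accepted, and is connected to the attempt from which it was found. So one of the $N$ initial attempts lies in an infinite cluster. Ergodicity completes the proof of (C).

Statements (B) and (C) give $t_c\to t_*$. The functions $a\,p_a(t)$ are uniformly Lipschitz, so (11) yields the first limit in (4).

Consider now jamming. In the planar process, call a horizontal position *shielded* if its projection is covered by accepted horizontal segments lying less than $1/2$ above it, and also by such segments lying less than $1/2$ below it. A vertical segment crossing it would cross one of these. A shielded position is therefore never crossed by an accepted segment.

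**(D)** *Almost surely, $\mathcal A$ is a locally finite union of bounded intervals of positive length, and every compact subinterval of its interior is eventually shielded.*

Each vertical segment removes an open unit interval of positions. So $\mathcal A$ is closed, and its components are at least 1 apart. They are bounded, since early vertical attempts with no crossing attempt occur independently in distant places.

The set of all horizontal positions $(x,y)$ that are never crossed is the complement of a union of unit squares. Its density at a boundary point is at most $3/4$, so its boundary has zero area. Every attempt in its interior is accepted, and so every interior point is eventually shielded.

By Fubini's theorem and stationarity, almost every point of $\mathcal A$ is eventually shielded. Any position between two shielded ones less than 1 apart is shielded too. This proves the second part of (D).

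It remains to exclude isolated points. Restrict positions to $[0,\frac12]^2$. In each row $y$, the uncrossed positions form an interval which decreases with time. Call the row *settled* if this interval is empty or contains a shielded interval of positive length. By stationarity, it suffices to show that almost every row is eventually settled.

A *band* is an interval $Y$ of rows which, at some stopping time, share the same interval of positive length. Let $I_s$ be the part of this interval not removed, by time $s$, by vertical segments spanning all of $Y$.

Five kinds of attempts are called *internal*. The first is a horizontal attempt in $I_s\times Y$. The other four are vertical attempts with abscissa in $I_s$ or $I_s+1$, and with their upper or lower end in $Y$. Each kind has rate $|I_s||Y|$. Any other vertical segment ending in $Y$ either has no effect on $I_s$, or empties all the rows between its end and one edge of $Y$.

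Wait until $I_s$ is empty or four internal attempts have arrived. This takes a finite time. Otherwise $\int|I_s|\,ds$ would be finite. Since $I_s$ is shortened at rate at most $2|I_s|$, it would change only finitely often and keep a positive length, which is a contradiction.

Divide $Y$ into seven equal parts, numbered from below. Given the past and its position in $I_s$, an internal attempt is horizontal and lies in a prescribed part with probability $1/35$. Prescribe part 2 for the first and part 4 for the second.

If the third lies between them in abscissa, prescribe part 6 and call part 5 the target. If not, prescribe the part of whichever of the first two is farther from it, and call part 3 the target. In both cases, the target separates the attempt of middle abscissa from the outer two. For the fourth, prescribe the part of the middle one.

If all four are accepted, the pairs on the two sides of the target span overlapping intervals of abscissas. Every target row then has a shielded interval. If one is rejected, its row has been emptied, and so has all of part 1 or part 7. If $I_s$ empties first, all of $Y$ is settled.

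Thus at least a seventh of $Y$ is settled with probability at least $35^{-4}$. In every case, the unsettled rows form finitely many new bands. On repeating the procedure, their expected measure decays geometrically. This proves (D).

Independent stationary copies of $\mathcal A$ almost surely share no endpoint. So the intersection of $d-1$ copies also has components of positive length. Four early segments can shield an interval around the origin, which gives $\theta_d>0$.

On the lattice, fix a large $t$ and take as seed a fictitious needle on the first axis. Query a window of side $O(a)$ in each of the $d-1$ coordinate planes through this axis, and continue with crossing queries only. Without cores, packets have bounded moments for every $t$. The proofs of (A) and of the clock (9) then apply unchanged. Hence the accepted needles in these planes converge, after scaling, to independent planar processes at time $s(t)$. With probability tending to 1, the axis itself has received no attempt in the window.

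Given $\varepsilon>0$, let $t$ and then $a$ be large. By (D) and compactness, the following holds in the window with probability at least $1-\varepsilon$. The runs of placements on the axis that are uncrossed at time $t$ match the components $I$ of (3), scaled by $a$, to within $\varepsilon a$. Apart from margins of length $\varepsilon a$ at their ends, they are shielded in all $d-1$ planes, and so remain uncrossed for ever.

Perform one-dimensional RSA on each run, using its later attempts. Needles from different runs cannot overlap. If no accepted base falls in a margin, induction on time shows that the true process accepts exactly the same needles.

The one-dimensional process converges to Rényi's parking on the length $1+|I|>1$. To see this, condition on the first car and induct on the integer part of the length; the two remaining lengths almost surely differ from 1. In that limit no car touches an end, so the margins are avoided with probability tending to 1 as $\varepsilon\to0$.

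The fraction of sites covered in direction 1 is the mean number of bases in $[0,a)$ on the axis, and this number is at most 1. Bounded convergence, stationarity and the symmetry of the $d$ directions give $p_c^{jam}\to\theta_d$. The proof of (4) is complete.

In summary, in every dimension $d\ge3$ the two thresholds of long needles are fixed by the same planar process. Percolation depends on that process up to a finite time $s_*$, while jamming depends on its final state. Their ratio obeys the exact asymptotic law $\kappa_d/(\theta_da)$. Among the lattices $\mathbb Z^d$ with $d\ge2$, a length-independent ratio such as the one proposed in [3] is thus ruled out everywhere above the plane.

| $d$ | lower bound on $\kappa_d$ | upper bound on $\kappa_d$ |
|---|---|---|
| 3 | 0.600 | 1.03 |
| 4 | 0.307 | 0.500 |
| 5 | 0.200 | 0.278 |
| 6 | 0.146 | 0.188 |
| 10 | 0.068 | 0.079 |

Table I — Bounds on $\kappa_d=\lim a\,p_c^{perc}$ from Eq. (5), rounded outwards.
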